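\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\M{{\bf M}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The optimal domain of time analyticity]{The optimal domain of time analyticity for the heat equation on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far solutions of the heat equation on a complete Riemannian manifold continue in complex time. No curvature condition is imposed. If the solution grows at most like $e^{Ar^2}$ and the volume of balls at most like $e^{\kappa r^2}$, then the solution extends holomorphically to an explicit convex domain of half-height $\frac1{4\kappa}\arcsin\frac{\kappa}{2A+\kappa}$. The domain is optimal for all $A$ and $\kappa$. When the Ricci curvature is bounded below, the radius of analyticity at a time $t$ after the initial time is $\min\{t,1/(8A)\}$, and this is best possible on every such noncompact manifold.

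Both growth conditions are necessary. Any faster rate, for the solution or for the volume, admits solutions that are nowhere analytic in time. Quasi-analyticity persists in the whole uniqueness class of T\"acklind and Grigor'yan. The main estimate is a monotonicity formula for a weighted $L^p$ norm whose exponent varies along a curve in complex time.
\end{abstract}
\maketitle

\section{Introduction}

Whether a solution of the heat equation is analytic in time is decided by its behavior at spatial infinity. On the real line the Gaussian kernel shows this directly. Data bounded by $e^{Ax^2}$ produce a solution that is holomorphic in the disc $\Re(1/t)>4A$; see Widder \cite{Wi1,Wi2}. On a manifold there is no such formula, and the geometry at infinity also plays a part.

Following work of Zhang \cite{Zh} on ancient solutions, Dong and Zhang \cite[Theorem 2.1]{DZ} considered complete manifolds with Ricci curvature bounded below. They proved that a solution bounded by $Ce^{Ar^2}$, where $r$ is the distance to a fixed point, is analytic in time. The radius is an unspecified constant depending on $A$, the dimension and the curvature bound. J.-Y. Wu \cite{Wu1} extended the theorem to gradient shrinking Ricci solitons. L. Wu \cite{Wu2} extended it to manifolds with Bakry--\'Emery Ricci curvature bounded below and a potential of at most quadratic growth. Hou and Saloff-Coste \cite{HS} treated ancient solutions of exponential $L^2$ growth on Dirichlet spaces. For other equations and settings see \cite{DP,HHW,Ze}. In the negative direction, Yang, Zeng and Zhang \cite{YZZ} constructed solutions on $\R$ of exponential growth of order $2+\delta$ that are nowhere analytic in time.

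The first goal of this paper is to remove the curvature hypothesis and to find the exact domain of holomorphy. Suppose only that balls of radius $R$ have volume at most $e^{(\kappa+o(1))R^2}$. Theorem \ref{thm:main} continues every solution of growth $e^{Ar^2}$ to an explicit domain that depends only on $A$, $\kappa$ and the time interval. Away from the initial time, the resulting radius of analyticity is
\[
\rho=\frac1{4\kappa}\arcsin\frac{\kappa}{2A+\kappa},
\qquad\text{read as }\ \frac1{8A}\ \text{ if }\kappa=0 .
\]
The manifolds of \cite{DZ,Wu1,Wu2} all have $\kappa<\infty$, and those of \cite{DZ} have $\kappa=0$. Theorem \ref{thm:sharp} shows that the domain cannot be enlarged for any pair $(A,\kappa)$. In the setting of \cite{DZ} it cannot be enlarged on any single manifold.

The second goal is to locate the point where analyticity breaks down. Given arbitrary nondecreasing bounds $e^{\varphi(R)}$ for the solution and $e^{v(R)}\ge e^R$ for the volume, we show that analyticity is guaranteed if and only if $\varphi(R)+v(R)=O(R^2)$. In particular, the curvature hypothesis of \cite{DZ} cannot simply be deleted, even for bounded solutions on parabolic manifolds. Beyond this threshold, solutions remain quasi-analytic in time throughout Grigor'yan's uniqueness class \cite{Gri}.

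Analyticity with \emph{some} radius for $\kappa<\infty$ can be extracted from the $L^2$ iteration of \cite{DZ}. Optimizing the weighted $L^2$ estimate gives the radius $1/(8A+4\kappa)$, which is smaller than $\rho$ whenever $\kappa>0$. To reach $\rho$ we follow a weighted $L^p$ norm along a curved path in complex time. The path, the weight and the exponent are chosen so that a Gaussian solution on a model manifold is extremal. We borrow the varying exponent from Gross \cite{Gro} and the exponential weights from Davies \cite{Da}. The relation between the exponent and the direction of the path is the sector condition of Liskevich and Perelmuter \cite{LP}. The extremal role of complex Gaussians is familiar from complex hypercontractivity \cite{We,Ep}. Here, however, no logarithmic Sobolev inequality is available, and the volume enters only through H\"older's inequality.

The extension theorem is proved in Section 2 and its sharpness in Section 3. Section 4 treats faster growth. The Navier--Stokes part of \cite{DZ} is not considered.

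\section{The heat equation in complex time}

Let $\M$ be a connected, complete, noncompact Riemannian manifold of dimension $d$, with measure $\mu$ and a reference point $o$. We write $r(x)=d(x,o)$, and $|B(x,R)|$ for the volume of a geodesic ball. A \emph{solution} is a smooth, possibly complex valued, solution of $\partial_tu=\Delta u$.

For $A,\kappa\ge0$ put $\Gamma_\kappa(z)=\kappa/(e^{4\kappa z}-1)$, with $\Gamma_0(z)=1/(4z)$, and define
\[
D=D(A,\kappa)=\{z\ne0:\ 8\kappa|\Im z|<\pi,\ \ \Re\Gamma_\kappa(z)>A\}.
\]
If $\kappa=0$, this is the disc $|z-\frac1{8A}|<\frac1{8A}$, or the right half-plane when $A=0$. If $\kappa>0$, it consists of the points $z=t+is$ with $8\kappa|s|<\pi$ and
\begin{equation}\label{oval}
Ae^{4\kappa t}+(A+\kappa)e^{-4\kappa t}<(2A+\kappa)\cos4\kappa s .
\end{equation}
Thus $D$ is an open convex subset of $\{\Re z>0\}$, symmetric about the real axis. It meets that axis in $(0,T)$ and has half-height $\rho$, where
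\[
T=\frac1{4\kappa}\log\Big(1+\frac\kappa A\Big),\qquad
\rho=\frac1{4\kappa}\arcsin\frac{\kappa}{2A+\kappa}.
\]
These are understood as limits when $A$ or $\kappa$ vanishes. For $A>0$, the set $D$ contains the disc $|z-T/2|<\rho$. Indeed, \eqref{oval} reads $\cos(4\kappa\rho)\cosh(4\kappa(t-T/2))<\cos4\kappa s$. One then uses that $\log\cosh x\le x^2/2$ and that $\log\cos x+x^2/2$ decreases on $[0,\pi/2)$.

\begin{theorem}\label{thm:main}
Let $A,\kappa\ge0$, let $I=(a,b)$ with $-\infty\le a<b\le\infty$, and suppose that
\begin{equation}\label{vol}
\limsup_{R\to\infty}R^{-2}\log|B(o,R)|\le\kappa .
\end{equation}
Let $u$ be a solution on $I\times\M$ such that, for every compact $J\subset I$ and every $\eps>0$,
\begin{equation}\label{growth}
\sup_{J\times\M}e^{-(A+\eps)r^2}|u|<\infty .
\end{equation}
Then $u$ extends to a smooth function $U$ on $\Omega\times\M$, where
\[
\Omega=I+D(A,\kappa),
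\]
which is holomorphic in $z\in\Omega$ and satisfies $\partial_zU=\Delta U$. On each compact subset of $\Omega\times\M$ we have $|U|\le C\sup_{I\times\M}e^{-Ar^2}|u|$, with $C$ independent of $u$.

In particular, for $t\in I$ the series $\sum_j\Delta^ju(t,x)(z-t)^j/j!$ converges to $U(z,x)$ when $|z-t|<\operatorname{dist}(t,\partial\Omega)$. This distance equals $\rho$ if $A>0$ and $t-a>T/2$. If $\kappa=0$, it equals $\min\{t-a,1/(8A)\}$.
\end{theorem}

We first construct the path of integration. Let
\[
\Phi_\kappa(\gamma)=\frac1{4\kappa}\log\Big(1+\frac\kappa\gamma\Big),\qquad \Phi_0(\gamma)=\frac1{4\gamma}\qquad(\Re\gamma>0),
\]
so that $\Phi_\kappa(\Gamma_\kappa(z))=z$ on $D$. Given $\gamma_0$ with $\Re\gamma_0>0$, define for $\tau\ge0$
\begin{equation}\label{path}
\begin{gathered}
m(\tau)=\sqrt{\kappa^2+4e^\tau\gamma_0(\gamma_0+\kappa)},\qquad
\gamma(\tau)=\frac{m(\tau)-\kappa}2,\qquad \alpha(\tau)=\Re\gamma(\tau),\\
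z(\tau)=\Phi_\kappa(\gamma_0)-\Phi_\kappa(\gamma(\tau)),\qquad
\frac1{p(\tau)}=\Re\frac{\gamma(\tau)}{m(\tau)} .
\end{gathered}
\end{equation}
We take the principal square root. This is possible because $\gamma_0(\gamma_0+\kappa)\notin(-\infty,0]$, and it gives $\gamma(0)=\gamma_0$.

\begin{lemma}\label{lem:path}
Let $\theta=\arg m$. For all $\tau\ge0$ we have $\alpha>0$ and
\[
\gamma'=\frac{\gamma(\gamma+\kappa)}m,\qquad z'=\frac1{4m},\qquad
2\le p<\infty,\qquad p'\le0,\qquad \cos\theta\ge1-\frac2p .
\]
If $\kappa=0$, then $p\equiv2$.
\end{lemma}

\begin{proof}
We have $2mm'=m^2-\kappa^2=4\gamma(\gamma+\kappa)$, which is the formula for $\gamma'$. It also gives
\[
\Re m'=\tfrac12\big(1-\kappa^2|m|^{-2}\big)\Re m ,
\]
so the initial inequality $\Re m>\kappa$ persists, and $\alpha>0$. The formula for $z'$ follows from $\Phi_\kappa'(\gamma)=-1/(4\gamma(\gamma+\kappa))$. Next,
\[
1-\frac2p=\kappa\Re\frac1m=\frac{\kappa}{|m|}\cos\theta ,
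\]
and $|m|>\kappa$. Hence $2\le p<\infty$ and $1-2/p\le\cos\theta$. Finally, $\cos3\theta=\cos\theta\,(4\cos^2\theta-3)\le\cos\theta$, so
\[
\Big(\frac2p\Big)'=\kappa\Re\frac{m'}{m^2}
=\frac{\kappa}{2|m|^3}\big(|m|^2\cos\theta-\kappa^2\cos3\theta\big)\ge0 .\qedhere
\]
\end{proof}

The main estimate is the following monotonicity formula.

\begin{proposition}\label{prop:mono}
If $\kappa>0$, assume that $d\nu=c\,e^{-\kappa r^2}d\mu$ is a probability measure for some $c>0$. If $\kappa=0$, let $\nu=\mu$. Let $G\Subset\M$ be a smooth domain with Dirichlet Laplacian $\Delta_G$, let $f\in C_c^\infty(G)$, and extend $w(z)=e^{z\Delta_G}f$ by zero outside $G$. Then
\[
\tau\longmapsto\big\|e^{-\alpha(\tau)r^2}w(z(\tau))\big\|_{L^{p(\tau)}(\nu)}
\]
is nonincreasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
We may assume $f\ne0$. Since $f$ lies in the domain of every power of $\Delta_G$, the function $w=w(z(\tau))$ is $C^1$ in $\tau\ge0$ with values in $C^2(\overline G)$. It vanishes on $\partial G$ and satisfies $\partial_\tau w=(4m)^{-1}\Delta w$. Put $N(\tau,q)=\|e^{-\alpha r^2}w\|_{L^q(\nu)}$. If $\kappa>0$, then $\partial_qN\ge0$ by H\"older's inequality, while $p'\le0$. If $\kappa=0$, then $p'=0$. It therefore suffices to show that $\partial_\tau N(\tau,q)\le0$ at $q=p(\tau)$, and we now hold the exponent $p$ fixed.

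Let $X=r\nabla r$, so that $|X|=r$ almost everywhere, and let $W=\nabla w/w$ where $w\neq0$. A dot denotes the complex bilinear extension of the metric. We have
\[
\nabla\big(|w|^{p-2}\bar w\,e^{-(p\alpha+\kappa)r^2}\big)
=|w|^{p-2}\bar w\,e^{-(p\alpha+\kappa)r^2}\big(p\Re W-W-2(p\alpha+\kappa)X\big).
\]
Integration by parts gives
\begin{equation}\label{dN}
\frac1p\,\partial_\tau N^p=-\int_{\{w\ne0\}}\Big(\Re\frac{Z}{4m}+\alpha'r^2\Big)|w|^pe^{-p\alpha r^2}d\nu ,
\end{equation}
where $Z=W\cdot\big(p\Re W-W-2(p\alpha+\kappa)X\big)$. Write $W=2\gamma X+Y$. Since $m=2\gamma+\kappa$,
\begin{align*}
Z&=(2\gamma X+Y)\cdot\big(p\Re Y-Y-2(\gamma+\kappa)X\big)\\
&=-4\gamma(\gamma+\kappa)r^2+2X\cdot\big(p\gamma\Re Y-mY\big)+Y\cdot(p\Re Y-Y).
\end{align*}
Divide by $4m$ and take real parts. The first term becomes $-\alpha'r^2$ by Lemma \ref{lem:path}. The second vanishes because $p\Re(\gamma/m)=1$. With $Y=Y_1+iY_2$, the bracket in \eqref{dN} thus equals
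\[
\frac1{4|m|}\Big[\big((p-1)|Y_1|^2+|Y_2|^2\big)\cos\theta+(p-2)\,Y_1\cdot Y_2\,\sin\theta\Big].
\]
This is nonnegative provided that $(p-2)^2\sin^2\theta\le4(p-1)\cos^2\theta$, that is, $(p-2)^2\le p^2\cos^2\theta$. This is the last inequality of Lemma \ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_0\in I$ and let $f=u(t_0,\cdot)$. Choose smooth domains $G_j$ with $B(o,j+2)\subset G_j\Subset\M$. Choose $\chi_j\in C_c^\infty(G_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B(o,j+1)$. Put $w_j(z)=e^{z\Delta_{G_j}}(\chi_jf)$.

\emph{Step 1: bounds on $D$.} Let $z_0\in D$. By continuity there are $A'>A$, $\kappa'>\kappa$ and $\eps>0$ such that the disc $K=\{|\zeta-z_0|\le2\eps\}$ lies in $D(A',\kappa')$. By \eqref{vol}, the measure $e^{-\kappa'r^2}d\mu$ is finite. Let $\nu$ be its normalization.

For $\zeta\in K$, use the path \eqref{path} with $\kappa'$ in place of $\kappa$ and with $\gamma_0=\Gamma_{\kappa'}(\zeta)$. Then $\alpha(0)>A'$ and $z(\tau)=\zeta-\Phi_{\kappa'}(\gamma(\tau))$. As $\tau\to\infty$, we have $|\gamma(\tau)|\to\infty$ uniformly in $\zeta$. So we can fix $\tau$ with $|\Phi_{\kappa'}(\gamma(\tau))|\le\eps$ for all $\zeta\in K$.

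If $|z-z_0|\le\eps$, the continuous map $\zeta\mapsto z+\Phi_{\kappa'}(\gamma(\tau))$ sends $K$ into itself. By Brouwer's theorem it has a fixed point, and for this $\zeta$ we have $z(\tau)=z$. Let $\alpha_*=\max_{\zeta\in K}\alpha(\tau)$. Since $p\ge2$ and $\nu(\M)=1$, Proposition \ref{prop:mono} gives
\begin{equation}\label{locbd}
\|e^{-\alpha_*r^2}w_j(z)\|_{L^2(\nu)}\le\sup_\M e^{-A'r^2}|f|
\qquad(|z-z_0|\le\eps,\ j\ge1).
\end{equation}

\emph{Step 2: convergence for short real times.} Let $\sigma(t)>0$ solve $\sigma'=4\sigma^2$, and let $h$ be a solution on $G_j$. Integration by parts and Young's inequality give
\begin{equation}\label{energy}
\frac d{dt}\int_{G_j}|h|^2\eta^2e^{-\sigma r^2}d\mu\le4\int_{G_j}|h|^2|\nabla\eta|^2e^{-\sigma r^2}d\mu .
\end{equation}
Here $\eta$ is Lipschitz with compact support in $G_j$, or else $\eta=1$ and $h$ vanishes on $\partial G_j$.

Take two such functions, with $\sigma_1(0)=2A+\kappa+1$ and $\sigma_2(0)=\sigma_1(0)+1$. They exist on $[0,t_1]$, where $t_1=1/(8\sigma_2(0))<T$, and $\sigma_2\ge\sigma_1+1$ there. Let $0<t_2\le t_1$ with $t_0+t_2<b$, and put $h_j(t)=u(t_0+t)-w_j(t)$. By \eqref{vol}, \eqref{growth}, and \eqref{energy} for $w_j$ with $\eta=1$,
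\[
\int_{G_j}|h_j(t)|^2e^{-\sigma_1r^2}d\mu\le C\qquad(0\le t\le t_2),
\]
with $C$ independent of $j$. Now apply \eqref{energy} to $h_j$ with $\sigma_2$ and $\eta=\min\{1,(j+1-r)_+\}$. Since $\eta h_j(0)=0$, we get
\[
\int_{B(o,j)}|h_j(t)|^2e^{-\sigma_2r^2}d\mu\le Ce^{-j^2}.
\]
Hence $w_j(t)\to u(t_0+t)$ in $L^2_{loc}$ whenever $0<t<t_1$ and $t_0+t<b$.

\emph{Step 3: conclusion.} By Steps 1 and 2 and Vitali's theorem, $w_j$ converges on $D$ to a holomorphic function $w:D\to L^2_{loc}(\M)$. It satisfies \eqref{locbd}, and $\Delta^kw=\partial_z^kw$ for all $k$. By Cauchy's estimates and interior elliptic regularity, $w$ is holomorphic with values in $C^\infty(\M)$. For the same reason, $|w|\le C\sup e^{-Ar^2}|f|$ on compact subsets of $D\times\M$.

Set $U_{t_0}(z)=w(z-t_0)$ on $t_0+D$. It agrees with $u$ on $(t_0,t_0+t_1)\cap I$. Since $t_1$ does not depend on $t_0$, the function $u$ is analytic in $t\in I$. Consequently $U_{t_0}=u$ on all of $(t_0,t_0+T)\cap I$.

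Suppose that $t_0<t_0'$ in $I$ and that $(t_0+D)\cap(t_0'+D)$ is nonempty. This intersection is convex and symmetric, so it meets $\R$ in the nonempty interval $(t_0',t_0+T)$. Just to the right of $t_0'$, both $U_{t_0}$ and $U_{t_0'}$ equal $u$. They therefore agree on the intersection. So the functions $U_{t_0}$ define $U$ on $\Omega$. The values of $\operatorname{dist}(t,\partial\Omega)$ follow from the description of $D$.
\end{proof}

If $Ric\ge-(d-1)K_0$, then \eqref{vol} holds with $\kappa=0$. Moreover, for $0<\delta\le1$ and any solution $h$ on $[-\delta^2,0]\times B(x,1)$,
\begin{equation}\label{mvi}
\begin{gathered}
|h(0,x)|\le C_\delta|B(x,1)|^{-1/2}\sup_{-\delta^2\le s\le0}\|h(s)\|_{L^2(B(x,1))},\\
|B(x',1)|\le Ce^{Cd(x,x')}|B(x,1)|\qquad(x,x'\in\M).
\end{gathered}
\end{equation}
These are the parabolic mean value inequality \cite[Theorem 14.7]{Li} and the Bishop--Gromov theorem. They lead to the sharp form of the coefficient bound in \cite{DZ}.

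\begin{corollary}\label{cor:coef}
Suppose that $Ric\ge-(d-1)K_0$ and that $u$ satisfies \eqref{growth} with $A>0$. Let $t\in I$, $A'>A$ and $0<R<\min\{t-a,\frac1{8A}-\frac1{8A'}\}$. Then there is a constant $C$ such that
\[
|\partial_t^ju(t,x)|\le C\,j!\,R^{-j}e^{A'r(x)^2}\qquad(x\in\M,\ j\ge0).
\]
\end{corollary}

\begin{proof}
Choose $A<\alpha_0<\alpha_1<A'$ and $R<R_1<\min\{t-a,\frac1{8\alpha_0}-\frac1{8\alpha_1}\}$, and let $t_0=t-R_1$. For $\kappa=0$ we have $\gamma(\tau)=e^{\tau/2}\gamma_0$ and $z(\tau)=(1-e^{-\tau/2})/(4\gamma_0)$. When $\Re\gamma_0=\alpha_0$ and $\alpha(\tau)\le\alpha_1$, these points $z(\tau)$ fill the disc with diameter $[0,\frac1{4\alpha_0}-\frac1{4\alpha_1}]$. Applying Proposition \ref{prop:mono} to $w_j$ and letting $j\to\infty$, we obtain
\[
\|e^{-\alpha_1r^2}U(z)\|_{L^2}\le\|e^{-\alpha_0r^2}u(t_0)\|_{L^2}<\infty\qquad(|z-t|<R_1).
\]
By \eqref{mvi} for $h(s)=U(z+s)$, it follows that $|U(z,x)|\le Ce^{A'r^2}$ for $|z-t|\le R$. Cauchy's estimate finishes the proof.
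\end{proof}

\begin{remark}
The weight in \cite{DZ} corresponds to $A'=2A$, for which every $R<\min\{t-a,1/(16A)\}$ is allowed. The number $\frac1{8A}-\frac1{8A'}$ cannot be increased. To see this at $t=0$, take the solution $(z_*-t)^{-1/2}\exp\big(x^2/(4(z_*-t))\big)$ on $\R$ with $z_*=\frac1{8A'}+\frac i{8A}$. It is $O(e^{Ax^2})$ for real $t$. It is not $O(e^{A'x^2})$ at $t=is$ when $s$ is slightly larger than $\frac1{8A}-\frac1{8A'}$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only Green's formula, the bound $|\nabla r|\le1$, the compactness of closed balls and local regularity. It applies unchanged to weighted Laplacians, with the weighted volume in \eqref{vol}.
\end{remark}

\section{Sharpness of the domain}

In this section we show that $\Omega$ is the largest possible domain.

\begin{theorem}\label{thm:sharp}
{\rm(i)} Let $A,\kappa\ge0$ and $d\ge2$. There is a complete $d$ dimensional manifold satisfying \eqref{vol} with the following property. For every $I$ and every $z_*\in\partial\Omega$, there is a real solution satisfying \eqref{growth} for which $U(\cdot,o)$ is unbounded near $z_*$.

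{\rm(ii)} Let $\M$ be any complete noncompact manifold with Ricci curvature bounded below, let $A>0$, and let $I$ be bounded. There is a real solution with $|u|\le e^{Ar^2}$ such that $U(\cdot,o)$ continues holomorphically across no boundary point of $\Omega=I+D(A,0)$. Its radius of convergence at every $t\in I$ is exactly $\min\{t-a,1/(8A)\}$.
\end{theorem}

For a smooth even function $F$ with $F(0)=0$, let $\M_F$ be $\R\times\mathbb T^{d-1}$ with the metric $dy^2+e^{2F(y)/(d-1)}g_0$, where $g_0$ is flat. Choose $o$ in $\{y=0\}$. This manifold is complete, $|y|\le r$, and
\begin{equation}\label{model}
\Delta\phi(y)=\phi''+F'\phi',\qquad |B(o,R)|\le C\int_0^Re^{F(y)}dy .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $F=\kappa y^2$ and $\gamma(z)=\Gamma_\kappa(z_*-z)$. We have $z_*\notin\Omega$ and $8\kappa|\Im z|\le\pi$ on $\overline\Omega$. So $\gamma+\kappa$ is holomorphic and has no zeros on the convex set $\Omega$, and it tends to $\infty$ at $z_*$. Since $\gamma'=4\gamma(\gamma+\kappa)$, the function
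\[
U(z,y)=(\gamma(z)+\kappa)^{1/2}e^{\gamma(z)y^2}
\]
satisfies $\partial_zU=U_{yy}+2\kappa yU_y$. For $t\in I$ we have $z_*-t\notin D$, and hence $\Re\gamma(t)\le A$. (In the borderline case $8\kappa|\Im z_*|=\pi$, the number $e^{4\kappa(z_*-t)}$ is imaginary and $\Re\gamma(t)<0$.) Thus \eqref{growth} holds. The real or the imaginary part of $U|_{I\times\M_F}$ is the required solution.
\end{proof}

Part (ii) needs two lemmas, which will be used again in Section 4. Let $I$ be bounded and let $\varphi\ge0$ be nondecreasing. Let $X_\varphi$ be the Banach space of solutions on $I\times\M$ with norm $\|u\|=\sup e^{-\varphi(r)}|u|<\infty$. We consider two situations:
\begin{itemize}
\item $S=I$ and $\hat u=u(\cdot,o)$;
\item $\varphi(R)=AR^2$, \eqref{vol} holds, $S=\Omega$ and $\hat u=U(\cdot,o)$.
\end{itemize}
Call an open disc $E$ meeting $S$ \emph{good} if there is a constant $C$ such that, for each $u\in X_\varphi$, the restriction of $\hat u$ to $S\cap E$ has a holomorphic extension to $E$ bounded by $C\|u\|$.

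\begin{lemma}\label{lem:baire}
Let $\Sigma=I$ in the first situation and $\Sigma=\partial\Omega$ in the second. If no disc centered on $\Sigma$ is good, then there is a real $u$ with $\|u\|\le1$ such that $\hat u$ continues holomorphically to no disc centered on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal F_{E,k}$ be the set of real $u\in X_\varphi$ for which $\hat u$ has a holomorphic extension to $E$ bounded by $k$. This set is convex and symmetric. It is closed by Montel's theorem, since $u\mapsto\hat u(z)$ is continuous for $z\in S$. If it had an interior point in the space of real solutions, it would contain a ball about $0$, and $E$ would be good. Now let $k$ range over the integers, and $E$ over the discs with rational radii and centers in a countable dense subset of $\Sigma$. By Baire's theorem some real $u$ lies in none of these sets. We may rescale it so that $\|u\|\le1$.
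\end{proof}

Write $\C_+=\{\Re z>0\}$ and $\omega(z)=\Re\frac1{4z}$.

\begin{lemma}\label{lem:gauss}
Let the Ricci curvature be bounded below. Let $x_n\in\M$ with $\ell_n=r(x_n)\to\infty$, and put $k_n(z,\cdot)=e^{z\Delta}1_{B(x_n,1)}$ for $z\in\C_+$.

{\rm(a)} For every compact $K\subset\C_+$ and $\eps>0$ there is a constant $C$ such that
\[
|k_n(z,x)|\le C\exp\big(-(\omega(z)-\eps)\,d(x,x_n)^2\big)\qquad(z\in K,\ x\in\M,\ n\ge1).
\]

{\rm(b)} Let $s_n(z)=\ell_n^{-2}\log|k_n(z,o)|+\omega(z)$. Then $\limsup_n\sup_Es_n\ge0$ for every disc $E\Subset\C_+$.
\end{lemma}

\begin{proof}
The Davies--Gaffney estimate in complex time \cite{CS} states that the norm of $e^{z\Delta}:L^2(V_1)\to L^2(V_2)$ is at most $\exp(-\omega(z)d(V_1,V_2)^2)$ for open sets $V_1,V_2\subset\M$. Hence
\[
\|k_n(z)\|_{L^2(B(x,1))}\le|B(x_n,1)|^{1/2}\exp\big(-\omega(z)(d(x,x_n)-2)_+^2\big).
\]
Applying \eqref{mvi} to $s\mapsto k_n(z+s)$ with $\delta$ small gives (a).

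The functions $s_n$ are subharmonic on $\C_+$. By (a), $\limsup_n\sup_Ks_n\le0$ for every compact $K$. By the Cheeger--Yau comparison with hyperbolic space \cite{CY,DM}, the heat kernel at time $1$ from $o$ to $x$ is at least $c\exp(-r(x)^2/4-Cr(x))$. Also $|B(x_n,1)|\ge ce^{-C\ell_n}$. Therefore $\liminf_n s_n(1)\ge0$.

If (b) failed, there would be $c>0$ and a closed disc $E_0\subset E\setminus\{1\}$ on which $s_n\le-c$ for all large $n$. Choose a disc $E_1\Subset\C_+$ containing $E_0$ and $1$. The two-constants theorem in $E_1\setminus E_0$ would give $\limsup_n s_n(1)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
By Lemma \ref{lem:baire}, it suffices to show that a disc $E$ centered on $\partial\Omega$ is not good. Since $\Omega$ is convex, there is a point $z_1\in E\setminus\overline\Omega$. Separate it strictly from the compact convex set $\overline\Omega=\overline I+\overline D$. The separating directions form an open set, so there is $\theta$ with $|\theta|<\pi/2$ and
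\[
\Re(z_1e^{-2i\theta})>\max_{t\in\overline I}\Re(te^{-2i\theta})+\frac{1+\cos2\theta}{8A}.
\]
Put $z_0=-Le^{i\theta}$. As $L\to\infty$, uniformly for bounded $z$,
\[
\frac1{\omega(z-z_0)}=\frac{4|z-z_0|^2}{\Re(z-z_0)}
=\frac{4L}{\cos\theta}+\frac{4\Re(ze^{-2i\theta})}{\cos^2\theta}+O(L^{-1}).
\]
So we can fix $L$ such that $z-z_0\in\C_+$ for all $z\in\overline\Omega\cup\overline E$, and
\begin{equation}\label{sep}
\frac1{\omega_1}>\frac1A+\frac1{\omega_2},\qquad\text{where}\quad
\omega_1=\omega(z_1-z_0),\quad\omega_2=\min_{t\in\overline I}\omega(t-z_0).
\end{equation}
Choose $0<\omega_3<\omega_2$ such that $c=(1/A+1/\omega_3)^{-1}>\omega_1$. Take any points $x_n$ with $\ell_n=r(x_n)\to\infty$, and set
\begin{equation}\label{un}
u_n(t,x)=e^{c\ell_n^2}k_n(t-z_0,x).
\end{equation}
Since $\ell_n\le r(x)+d(x,x_n)$, the Cauchy--Schwarz inequality gives $c\ell_n^2\le Ar(x)^2+\omega_3d(x,x_n)^2$. By Lemma \ref{lem:gauss}(a), the norms $\|u_n\|$ are bounded. On the other hand, the continuation of $\hat u_n$ to $E$ is $e^{c\ell_n^2}k_n(z-z_0,o)$. Since $c>\omega_1$, Lemma \ref{lem:gauss}(b), applied to a small disc about $z_1-z_0$, shows that these functions are not uniformly bounded on $E$. Hence $E$ is not good.
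\end{proof}

\section{Faster growth}

We now show that neither hypothesis of Theorem \ref{thm:main} can be relaxed to a faster rate, even along a sparse sequence of radii.

\begin{theorem}\label{thm:nec}
Let $I$ be bounded, and let $\varphi,v:[0,\infty)\to[0,\infty)$ be nondecreasing, with $v(R)\ge R$.

{\rm(i)} Suppose that $\limsup_{R\to\infty}\varphi(R)/R^2=\infty$. On every complete noncompact manifold with Ricci curvature bounded below, there is a real solution with $|u|\le e^{\varphi(r)}$ such that $u(\cdot,o)$ is nowhere analytic in $I$.

{\rm(ii)} Suppose that $\limsup_{R\to\infty}v(R)/R^2=\infty$. For every $d\ge2$ there is a complete parabolic $d$ dimensional manifold with $|B(o,R)|\le Ce^{v(R)}$ that carries a bounded real solution for which $u(\cdot,o)$ is nowhere analytic in $I$.
\end{theorem}

\begin{proof}
In both cases we use Lemma \ref{lem:baire} with $S=I$. Let $E$ be a disc centered on $I$. We must show that it is not good.

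(i) Take $z_1\in E\setminus\R$ and separate it from $\overline I$. The argument leading to \eqref{sep}, with $1/A$ replaced by $0$, gives $z_0$ with $\omega_1<\omega_2$. Choose $\omega_1<c<\omega_3<\omega_2$, and $\delta\in(0,1)$ with $c\le\omega_3(1-\delta)^2$. Choose $x_n$ so that $\ell_n\to\infty$ and $\varphi(\delta\ell_n)/\ell_n^2\to\infty$, and define $u_n$ by \eqref{un}.

Where $r\le\delta\ell_n$, we have $d(x,x_n)\ge(1-\delta)\ell_n$, so $|u_n|\le C$ by Lemma \ref{lem:gauss}(a). Where $r>\delta\ell_n$, we have $|u_n|\le Ce^{c\ell_n^2}\le Ce^{\varphi(r)}$ for large $n$. Thus $\|u_n\|$ is bounded. As before, Lemma \ref{lem:gauss}(b) shows that $E$ is not good.

(ii) We may assume $I=(0,b)$, and we work in the space of bounded solutions. For $n\ge2$ choose $\ell_n\ge1$ with
\[
v(\ell_n)\ge2n^6\ell_n^2,\qquad \ell_{n+1}\ge n^3\ell_n+1+\exp(n^6\ell_n^2).
\]
Put $\xi_n=n^2\ell_n^2$, $\beta_n=n^2\ell_n$ and $R_n=n^3\ell_n$. Let $F$ be smooth and even, with $F(0)=0$, and require on $[0,\infty)$ that
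\[
F'=\beta_n\ \text{ on }[\ell_n+1,R_n],\qquad 0\le F'\le\beta_n\ \text{ on }[\ell_n,R_n+1],
\]
and that $F'=0$ outside the intervals $[\ell_n,R_n+1]$. On $[\ell_n,\ell_{n+1}]$ we then have $F\le\sum_{j\le n}j^5\ell_j^2\le n^6\ell_n^2\le v/2$. By \eqref{model}, the manifold $\M_F$ satisfies $|B(o,R)|\le CRe^{v(R)/2}\le Ce^{v(R)}$. Each interval $[R_n+1,\ell_{n+1}]$ contributes at least $1$ to $\int_0^\infty e^{-F}dy$. This integral therefore diverges, and $\M_F$ is parabolic.

Fix $n$ and drop the subscripts on $\ell,\xi,\beta,R$. Let $\phi$ be the even solution of
\[
\phi''+F'\phi'=i\xi\phi,\qquad\phi(0)=1 .
\]
We claim that
\begin{equation}\label{phibd}
\Lambda:=\max_{|y|\le R}|\phi(y)|\le6e^{3\xi/n}.
\end{equation}
Since $F'\ge0$ for $y\ge0$, the function $H=\xi|\phi|^2+|\phi'|^2$ satisfies $H'\le2\sqrt\xi\,H$ there. Hence $H\le\xi e^{4\xi/n}$ on $[0,\ell+1]$. On $[\ell+1,R]$,
\[
\phi=c_+e^{\lambda_+(y-\ell-1)}+c_-e^{\lambda_-(y-\ell-1)},\qquad
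\lambda_\pm=\tfrac12\big(-\beta\pm\sqrt{\beta^2+4i\xi}\,\big).
\]
As $\xi\le\beta^2$, we have $|\lambda_+-\lambda_-|\ge\beta$ and $|\lambda_\pm|\le2\beta$. It follows that $|c_\pm|\le3e^{2\xi/n}$. Moreover $\Re\lambda_-<0$, and $\lambda_+=k+il$ satisfies
\[
k\ge0,\qquad k^2+\beta k=l^2,\qquad(2k+\beta)l=\xi .
\]
Thus $kR\le R\xi^2/\beta^3=\xi/n$, which proves \eqref{phibd}.

Let $u_n$ be the heat semigroup applied to the continuous function that equals $\phi$ for $|y|\le R$ and $\phi(R)$ elsewhere. Then $|u_n|\le\Lambda$. On $|y|\le R$ we have $|F'|\le\beta$, so $e^{2\beta^2t}\cosh\beta y$ is a supersolution there. Apply the maximum principle to the real parts of unimodular multiples of $u_n-e^{i\xi t}\phi$. This gives
\[
|u_n-e^{i\xi t}\phi|\le2\Lambda\,e^{2\beta^2t}\frac{\cosh\beta y}{\cosh\beta R}\qquad(|y|\le R).
\]
Since $\beta R=n\beta^2$ and $\beta^2=n^2\xi$, we conclude that for large $n$
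\begin{equation}\label{wave}
\|u_n\|\le6e^{3\xi_n/n},\qquad|u_n(t,o)-e^{i\xi_nt}|\le e^{-n\xi_n}\quad(t\in I).
\end{equation}

Suppose that $E=\{|z-q|<\delta\}$ is good. After shrinking it, we may assume that its real diameter lies in $I$. For large $n$, the function $\hat u_n(z)-e^{i\xi_nz}$ is bounded by $2e^{\delta\xi_n}$ on $E$ and by $e^{-n\xi_n}$ on the diameter. By the two-constants theorem in the lower half-disc, it tends to $0$ at $z=q-i\delta/2$. Hence $|\hat u_n(q-i\delta/2)|\ge e^{\delta\xi_n/2}-1$ for large $n$. This contradicts $|\hat u_n|\le C\|u_n\|$ and \eqref{wave}.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:nec}, with $\M=\R^d$ in part (i), give an exact criterion.

\begin{corollary}
Let $d\ge2$, and let $I,\varphi,v$ be as in Theorem \ref{thm:nec}. The following are equivalent.

{\rm(a)} On every complete $d$ dimensional manifold with $|B(o,R)|=O(e^{v(R)})$, every solution with $|u|\le e^{\varphi(r)}$ is analytic in $t\in I$.

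{\rm(b)} $\varphi(R)+v(R)=O(R^2)$ as $R\to\infty$.
\end{corollary}

A weaker form of rigidity survives beyond this threshold. Forward uniqueness under condition \eqref{tack} below is Grigor'yan's theorem \cite{Gri}. The link with quasi-analytic classes goes back to T\"acklind \cite{Ta} on the line. The proof is the iteration of \cite{DZ}, run on balls of a different size.

\begin{theorem}\label{thm:qa}
Let $\M$ be complete and let $\Psi>0$ be nondecreasing. Let $u$ be a solution on $I\times\M$ such that, for every compact $J\subset I$ and all $R>0$,
\begin{equation}\label{tack}
\int_J\int_{B(o,R)}|u|^2d\mu\,dt\le C_Je^{\Psi(R)},\qquad\text{where}\quad\int_1^\infty\frac{R\,dR}{\Psi(R)}=\infty .
\end{equation}
If $u(\cdot,x_0)$ vanishes to infinite order at some $t_0\in I$, then it vanishes on all of $I$. In particular, $u(t_0,\cdot)=0$ forces $u=0$ both before and after $t_0$.
\end{theorem}

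\begin{proof}
The divergence in \eqref{tack} is equivalent to $\sum_j4^j/\Psi(2^j)=\infty$. So it is preserved when $\Psi$ is replaced by $\max\{\Psi,R^2\}$, and we make this replacement. For large $k$ put $R_k=\frac12\sup\{R:\Psi(R)\le k\}$. Then $R_k\to\infty$, $R_k^2\le k$ and $\Psi(R_k)\le k$.

The two Caccioppoli inequalities used in \cite[Section 2]{DZ} require no curvature bound. Together they give, with an absolute constant $C$,
\[
\|\partial_tu\|_{L^2((s+\sigma,s')\times B(o,R))}\le C(\ell^{-2}+\sigma^{-1})\|u\|_{L^2((s,s')\times B(o,R+\ell))}.
\]
Fix a compact interval $J\subset I$, and $\delta>0$ such that the closed $2\delta$-neighborhood of $J$ lies in $I$. Apply the inequality $k$ times, with $\ell=R_k/(2k)$ and $\sigma=\delta/k$. Then use the local $L^2$ to $L^\infty$ estimate near $x_0$ for the solution $\partial_t^ku$. For large $k$ we obtain
\[
\sup_{t\in J}|\partial_t^ku(t,x_0)|\le C^{k}\Big(\frac{k^2}{R_k^2}+k\Big)^ke^{k/2}\le M_k:=\Big(\frac{C'k^2}{R_k^2}\Big)^k .
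\]
On the other hand, for large $k_0$,
\[
\sum_{k\ge k_0}\frac{4R_k^2}{k^2}=\sum_{k\ge k_0}\frac1{k^2}\int_{\{\Psi\le k\}}2R\,dR
\ge\int_{\{\Psi\ge k_0\}}\frac{2R\,dR}{\Psi(R)+1}=\infty .
\]
Hence $\sum_k\big(\inf_{j\ge k}M_j^{1/j}\big)^{-1}=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}, $u(\cdot,x_0)$ belongs to a quasi-analytic class on $J$. This proves the first assertion. The second follows because $\partial_t^ku=\Delta^ku$.
\end{proof}

\begin{remark}
T\"acklind's nonuniqueness examples on $\R$ show that the divergence of the integral in \eqref{tack} is necessary, at least when $\Psi(R)/R$ is nondecreasing.
\end{remark}

\end{document}
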